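\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Monotonicity of solutions to the \\ Cahn-Hilliard-Willmore equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study entire solutions of $(-\Delta+W''(u))(-\Delta u+W'(u))=0$, where $W(u)=\frac14(1-u^2)^2$. Malchiodi, Mandel and Rizzi found planar solutions $u_T$ whose interface follows a Willmore curve of large period $T$. They proved that $\partial_{x_2}u_T\geq -CT^{-3}$ and left open whether $u_T$ is monotone. We show that $\min\partial_{x_2}u_T$ is asymptotic to an explicit negative multiple of $T^{-6}$. Thus the optimal exponent is $6$, and $u_T$ is not monotone. We also prove that, in every dimension, a bounded solution with $\partial_{x_n}u>0$ and uniform limits $\pm1$ is the standard one-dimensional layer. In the plane, $\partial_{x_2}u\ge0$ is already enough for one-dimensional symmetry. The proofs rest on an exact reduction to a singular equation of second order.
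\end{abstract}

\tableofcontents

\section{Introduction}

Phase field models describe the boundary between two phases as a thin layer, across which an order parameter $u$ passes from one minimum of the potential $W(u)=\frac14(1-u^2)^2$ to the other. When the cost of an interface is its area, monotonicity of $u$ and its behaviour at infinity are known to be severe constraints. This paper is about the same constraints in a model where the cost is the bending energy.

We first recall the situation for the Allen-Cahn equation
\begin{equation}\label{AC}
-\Delta u+W'(u)=0\qquad\text{in }\R^n,
\end{equation}
whose basic solution is the layer $v_0(t)=\tanh(t/\sqrt2)$. De Giorgi conjectured that bounded solutions with $\partial_{x_n}u>0$ are one-dimensional if $n\le 8$. This was proved in \cite{GG} for $n=2$, in \cite{AmC} for $n=3$, and in \cite{Sa} for $n\le8$ when $u$ has limits $\pm1$. It fails for $n\geq9$, see \cite{dPKW}. For the remaining cases we refer to the recent preprints \cite{CFFFS}, \cite{LLW}, \cite{OA}, which are not used here. Gibbons' conjecture replaces monotonicity by the condition
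\begin{equation}\label{limits}
u(x',x_n)\to\pm1\quad\text{as }x_n\to\pm\infty,\qquad\text{uniformly in }x'\in\R^{n-1}.
\end{equation}
It is a theorem for every $n$ (\cite{BBG}, \cite{BHM}, \cite{Fa}): a bounded solution of \eqref{AC} and \eqref{limits} equals $v_0(x_n-c)$ for some $c\in\R$.

\medskip

Consider now the fourth-order equation
\begin{equation}\label{CH}
-\Delta\mu+W''(u)\mu=0,\qquad \mu:=-\Delta u+W'(u).
\end{equation}
Its solutions are the critical points of $\int\mu^2$, a diffuse version of the Willmore energy, see \cite{RS}. Rizzi \cite{Ri} built solutions of a volume-constrained variant near the Clifford torus. Malchiodi, Mandel and Rizzi \cite{MMR} then showed that Gibbons' conjecture fails for \eqref{CH}. This is in contrast with the results of Bonheure and Hamel \cite{BH} on the extended Fisher-Kolmogorov equation.

The solutions in \cite{MMR} are modelled on the Willmore curve $\gamma=(\gamma_1,\gamma_2)$ given by
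\begin{equation}\label{gamma}
\gamma_2''=-\tfrac12\gamma_2^3,\qquad \gamma_1'=\tfrac12\gamma_2^2,\qquad \gamma(0)=(0,0),\quad\gamma_2'(0)=1.
\end{equation}
Let $\bar T\simeq7.416$ be the period of $\gamma_2$, and set
$$
\eps=\bar T/T,\qquad \gamma_T(s)=\eps^{-1}\gamma(\eps s),\qquad L=\eps^{-1}\gamma_1(\bar T).
$$
Let $d_T$ be the signed distance from $\gamma_T$, positive above the curve. By \cite[Theorem 1]{MMR}, for all large $T$ there is a solution $u_T$ of \eqref{CH} and \eqref{limits} in $\R^2$ such that
\begin{equation}\label{symm}
u_T(x_1,x_2)=-u_T(-x_1,-x_2)=-u_T(x_1+L/2,-x_2)
\end{equation}
and
\begin{equation}\label{old}
\partial_{x_2}u_T\geq-C\,T^{-3}.
\end{equation}
It is obtained by shifting the layer $v_0(d_T)$ by $O(\eps)$ in the normal direction and adding terms of size $O(\eps^2)$, see Sections 3.3 and 4 of \cite{MMR}. In particular
\begin{equation}\label{close}
\|u_T-v_0(d_T)\|_{L^\infty(\R^2)}\to0\qquad\text{as }T\to\infty.
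\end{equation}
The curve $\gamma_T$ is a graph with vertical tangents on the $x_1$-axis, so the sign of $\partial_{x_2}u_T$ is a borderline question. It was left open in \cite[Remark 2]{MMR}, and we know of no later improvement of \eqref{old}.

Our first result settles this question. It involves the odd function
\begin{equation}\label{eta}
\eta(t)=v_0'(t)\int_0^t\frac{1}{v_0'(s)^2}\int_s^\infty\frac r2\,v_0'(r)^2\,dr\,ds,
\end{equation}
which also appears in \cite{MMR}. It is positive for $t>0$, and $|\eta|\le C(1+t^2)v_0'$. Hence
$$
\Lambda:=2\max_{t\in\R}\frac{\eta(t)^2}{v_0'(t)}\in(0,\infty).
$$

\begin{theorem}\label{t:sharp}
Let $u_T$ be the solutions of \cite{MMR} or, more generally, any family of solutions of \eqref{CH} in $\R^2$ satisfying \eqref{symm} and \eqref{close}. Then the following holds for $T$ large.
\begin{itemize}
\item[(i)] $u_T$ solves the second-order equation
\begin{equation}\label{second}
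x_2\,\big(\Delta u_T-W'(u_T)\big)=2\,\partial_{x_2}u_T\qquad\text{in }\R^2.
\end{equation}
\item[(ii)] $u_T$ is not monotone in $x_2$, and
$$
\min_{\R^2}\partial_{x_2}u_T=-\big(\Lambda\bar T^6+o(1)\big)\,T^{-6}\qquad\text{as }T\to\infty.
$$
\item[(iii)] The set $\{u_T=0\}$ is the graph of a continuous function of $x_1$. If $0<|\lambda|<1$ and $T>T(\lambda)$, the set $\{u_T=\lambda\}$ is not a graph over the $x_1$-axis.
\end{itemize}
\end{theorem}

One could still hope for a monotone counterexample to Gibbons' conjecture of some other kind, perhaps in higher dimension. The next theorem addresses this, and it is not perturbative. We denote by $U$ the profile constructed in the Appendix: it is smooth and odd, and
\begin{equation}\label{U}
y\,\big(U''-W'(U)\big)=2U',\qquad U'(y)>0\ \text{ for }y\neq0,\qquad U(\pm\infty)=\pm1.
\end{equation}
The function $U(x_n)$ solves \eqref{CH}.

\begin{theorem}\label{t:rigid}
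Let $n\geq2$ and let $u$ be a bounded solution of \eqref{CH} and \eqref{limits} in $\R^n$ with $\partial_{x_n}u\geq0$. Then there is $c\in\R$ such that one of the following holds:
\begin{itemize}
\item[(a)] $u=v_0(x_n-c)$;
\item[(b)] $(x_n-c)(\Delta u-W'(u))=2\,\partial_{x_n}u$ in $\R^n$.
\end{itemize}
In particular, if $\partial_{x_n}u>0$ then $u=v_0(x_n-c)$. If $n=2$, then in case (b) one has $u=U(x_2-c)$.
\end{theorem}

So the $x_2$-derivative changes sign for \emph{every} bounded planar counterexample to Gibbons' conjecture. For solutions of finite energy we can dispense with \eqref{limits}.

\begin{theorem}\label{t:energy}
Let $u$ solve \eqref{CH} in $\R^n$, with $\partial_{x_n}u>0$ and $\int_{\R^n}\mu^2<\infty$. Then $u$ solves \eqref{AC}.
\end{theorem}

In this class De Giorgi's question therefore has the same answer for \eqref{CH} as for \eqref{AC}, in each dimension. For $n=3$ this is a phase field counterpart of the Bernstein theorems for Willmore graphs of Chen and Lamm \cite{CL} and of Luo and Sun \cite{LS}.

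\medskip

All three results come from one observation: if $u$ solves \eqref{CH}, then the kernel of $-\Delta+W''(u)$ contains not only $\mu$ but also $2\partial_{x_n}u+x_n\mu$. We have not found this in the literature, but its geometric analogue is classical. On a Willmore surface, the corresponding combination of normal, height and mean curvature is a component of the conformal Gauss map, see Bryant \cite{Br} and Rigoli \cite{Rig}. It vanishes when the surface is minimal in hyperbolic space. For the related correspondence between cylindrical Willmore surfaces and weighted areas, see \cite{LP}.

For $u_T$, a compactness argument shows that the two elements of the kernel are linearly dependent, which gives \eqref{second}. This equation lets us reach the order $T^{-6}$ without refining the approximate solutions of \cite{MMR}. For monotone solutions, we compare the two functions on the sets where $\mu$ has a sign.

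\begin{remark}
The existence of $u_T$, together with \eqref{symm} and \eqref{close}, is all that we take from \cite{MMR}. By \eqref{second}, $\partial_{x_2}u_T$ vanishes on the whole $x_1$-axis. This accounts for the flatness, found in \cite{MMR}, of the first correction to the interface at the vertical points. For $n\geq3$ we do not know whether $U(x_n-c)$ is the only solution in case (b) of Theorem \ref{t:rigid}.
\end{remark}

The paper is organized as follows. Section \ref{s:prel} contains the facts we need about $\gamma_T$ and about the operator $-\Delta+W''(u)$. Theorem \ref{t:sharp} is proved in Section \ref{s:red}, and Theorems \ref{t:rigid} and \ref{t:energy} in Section \ref{s:mon}. The proofs of some technical statements are postponed to Section \ref{s:tech}, and the Appendix deals with the profile $U$.

\section{Willmore curves and the linearized operator}\label{s:prel}

Solutions are understood in the classical sense, so they are real analytic by elliptic regularity. We write $\partial_i=\partial_{x_i}$ and $\cL_u=-\Delta+W''(u)$.

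\subsection{The curves $\gamma_T$}

By \eqref{gamma} we have $(\gamma_2')^2+\gamma_2^4/4=1$. Thus $\gamma_T$ is parametrized by arc length, lies in $\{|x_2|\le\sqrt2/\eps\}$, and has curvature $O(\eps)$. It rises from $(-L/4,-\sqrt2/\eps)$ through the origin to $(L/4,\sqrt2/\eps)$, and it meets the $x_1$-axis at the points $(jL/2,0)$, $j\in\mathbb Z$. Its unit normal $\nu=\nabla d_T$ satisfies
\begin{equation}\label{nu}
\nu_2(p)=\tfrac12\eps^2p_2^2\quad\text{for }p\in\gamma_T,\qquad \nu(0)=(-1,0).
\end{equation}
For $|y|\le1/\eps$, the segment $[-L/4,L/4]\times\{y\}$ meets $\gamma_T$ at a single point $(\xi(y),y)$, transversally. Each line $x_1=\pm L/4$ also meets $\gamma_T$ once and transversally. By compactness and scaling, there is $c_0>0$ independent of $T$ such that
\begin{equation}\label{transv}
|d_T(x_1,y)|\geq c_0|x_1-\xi(y)|,\qquad |d_T(\pm L/4,r)|\geq c_0|r\mp\sqrt2/\eps|
\end{equation}
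for $|x_1|\le L/4$, $|y|\le1/\eps$ and $r\in\R$. Since $\gamma$ is embedded and periodic, there is also $A\geq1$ independent of $T$ with
\begin{equation}\label{chord}
|s-s'|\le A\,|\gamma_T(s)-\gamma_T(s')|\qquad\text{for all }s,s'\in\R.
\end{equation}

\subsection{The linearized problem}

For a smooth function $u$ on $\R^n$ and $c\in\R$ we set
$$
w_c:=2\,\partial_nu+(x_n-c)\,\mu .
$$
Equation \eqref{second} says that $w_0\equiv0$, and case (b) of Theorem \ref{t:rigid} says that $w_c\equiv0$.

\begin{lemma}\label{l:identity}
One has $\cL_uw_c=(x_n-c)\,\cL_u\mu$. Hence $u$ solves \eqref{CH} if and only if $\cL_uw_c=0$.
\end{lemma}

\begin{proof}
Differentiating the definition of $\mu$ gives $\cL_u\partial_nu=\partial_n\mu$. On the other hand, $\cL_u((x_n-c)\mu)=(x_n-c)\cL_u\mu-2\partial_n\mu$.
\end{proof}

We will use the operator $L_\star=-\frac{d^2}{dt^2}+W''(v_0)$. It is well known that its spectrum in $L^2(\R)$ is $\{0,\frac32\}\cup[2,\infty)$ and that its kernel is spanned by $v_0'$. Direct computations give
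\begin{equation}\label{Lstar}
L_\star v_0''=-6v_0(v_0')^2,\qquad L_\star(tv_0')=-2v_0'',\qquad L_\star\eta=\tfrac12tv_0'.
\end{equation}
We put $c_\star=\int_\R(v_0')^2$. The next two results are proved in Section \ref{s:tech}.

\begin{lemma}\label{l:bounds}
Let $u$ be a bounded solution of \eqref{CH} in $\R^n$. Then each derivative of $u$ is bounded. If $|u^2-1|\le\frac1{20}$ in $B_r(x)$, then:
\begin{itemize}
\item[(i)] every solution of $\cL_uf=0$ satisfies $|f(x)|\le Ce^{-r}\sup_{B_r(x)}|f|$;
\item[(ii)] $u^2-1$, $\mu$ and each derivative of $u$ are bounded by $Ce^{-r}$ at $x$.
\end{itemize}
All constants depend only on $n$, on a bound for $\|u\|_{L^\infty}$ and on the order of the derivative.
\end{lemma}

\begin{proposition}\label{p:blowup}
Let $u_T$ be as in Theorem \ref{t:sharp} and let $0<\sigma\le\frac14$. Let $T_j\to\infty$, and let $p_j\in\gamma_{T_j}$ be points at which the unit tangents and normals converge to $\tau$ and $\nu$. Let $f_j\not\equiv0$ be bounded solutions of $\cL_{u_{T_j}}f_j=0$ in $\R^2$. Then, along a subsequence, there are $N_j>0$ and $(a,b)\neq(0,0)$ such that
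$$
|f_j(p_j+x)|\le N_je^{\sigma|x|}\quad\text{in }\R^2,\qquad \frac{f_j(p_j+x)}{N_j}\to(a+b\,\tau\cdot x)\,v_0'(\nu\cdot x)\quad\text{in }C^\infty_{loc}(\R^2).
$$
\end{proposition}

\section{The second-order reduction}\label{s:red}

In this section $u=u_T$ is as in Theorem \ref{t:sharp}, $d=d_T$, and $T$ is large. Constants do not depend on $T$. By \eqref{symm}, both $u$ and $\mu$ are odd under $x\mapsto-x$, even about the lines $x_1=\pm L/4$, and $L$-periodic in $x_1$.

Fix $K>0$ with $1-v_0(K)^2<\frac1{20}$. By \eqref{close} we have $|u^2-1|\le\frac1{20}$ where $|d|\geq K$. Together with Lemma \ref{l:bounds}, this gives
\begin{equation}\label{decay}
|W''(u)-2|\le\tfrac3{20}\ \text{ in }\{|d|\geq K\},\qquad |u^2-1|+|\nabla u|+|\mu|\le Ce^{-|d|}\ \text{ in }\R^2.
\end{equation}
For the same reasons $u(p+x)-v_0(\nu(p)\cdot x)\to0$ in $C^\infty_{loc}$, uniformly for $p\in\gamma_T$.

\subsection{The reduced equation}

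\begin{proposition}\label{p:second}
For $T$ large, $2\partial_2u=-x_2\mu$ in $\R^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:identity} and \eqref{decay}, $\mu$ and $w_0$ are bounded solutions of $\cL_uf=0$. Both are even about $x_1=L/4$. Suppose that they are linearly independent along a sequence $T_j\to\infty$. Then some combination $f_j\not\equiv0$ of them vanishes at $p_j=(L/4,\sqrt2/\eps)$. Apply Proposition \ref{p:blowup}, where now $\tau=(1,0)$. Evenness gives $b=0$, and $f_j(p_j)=0$ gives $a=0$. This is a contradiction.

Moreover $\mu\not\equiv0$. Otherwise $u$ would solve \eqref{AC} and \eqref{limits}, so it would depend only on $x_2$, against \eqref{close}. Therefore $w_0$ is a multiple of $\mu$. Under $x\mapsto-x$ the function $w_0$ is even and $\mu$ is odd, so $w_0\equiv0$.
\end{proof}

The reduced equation can be written as $\dv(x_2^{-2}\nabla u)=x_2^{-2}W'(u)$. Its invariance under horizontal translations gives a Hamiltonian identity, of the type studied in \cite{Gui}.

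\begin{lemma}\label{l:flux}
Uniformly for $1\le y\le1/\eps$, one has
$$
\int_{-L/4}^{L/4}(\mu\,\partial_1u)(x_1,y)\,dx_1=(c_\star+o(1))\,\eps^2y.
$$
\end{lemma}

\begin{proof}
Let $E=\frac12|\nabla u|^2+W(u)$. Then $\dv(x_2^{-2}\,\partial_1u\,\nabla u)=x_2^{-2}\partial_1E$ for $x_2>0$. We integrate over $(-L/4,L/4)\times(y,\infty)$. Since $\partial_1u=0$ on the vertical sides and $\partial_2u=-y\mu/2$ on the bottom, we get
$$
\frac1{2y}\int_{-L/4}^{L/4}(\mu\,\partial_1u)(x_1,y)\,dx_1=\int_y^\infty\frac{E(L/4,r)-E(-L/4,r)}{r^2}\,dr.
$$
By \eqref{decay} and \eqref{transv}, $E(\pm L/4,r)\le Ce^{-2c_0|r\mp\sqrt2/\eps|}$. Also $E(L/4,\sqrt2/\eps+t)\to v_0'(t)^2$. So the right-hand side is $(c_\star+o(1))\,\eps^2/2$.
\end{proof}

\subsection{Expansion of $\mu$ along $\gamma_T$}

From now on $\sigma=\min\{c_0/2,1/20\}$.

\begin{proposition}\label{p:first}
As $T\to\infty$, uniformly for $p\in\gamma_T$,
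\begin{equation}\label{first}
\frac{\eps^{-2}\mu(p+x)+(p_2+x_2)\,v_0'(\nu(p)\cdot x)}{1+|p_2|}\to0\qquad\text{in }C^\infty_{loc}(\R^2).
\end{equation}
Moreover $|\mu(x)|\le C\eps^2e^{\sigma|x|}$ in $\R^2$.
\end{proposition}

\begin{proof}
It is enough to prove the claims along a subsequence of any sequence $T_j\to\infty$, $p_j\in\gamma_{T_j}$. By symmetry we may take $p_j$ on the arc from the origin to $(L/4,\sqrt2/\eps)$. Let $y_j\geq0$ be its height.

If $\eps y_j$ stays away from zero, Proposition \ref{p:second} and \eqref{nu} give
$$
\eps^{-2}\mu(p_j+x)=-\frac{\eps^2y_j^2\,v_0'(\nu(p_j)\cdot x)+o(1)}{\eps^2(y_j+x_2)},
$$
and \eqref{first} follows.

Assume next that $\eps y_j\to0$. Proposition \ref{p:blowup} applies to $\mu$, with $\tau=(0,1)$ and $\nu=(-1,0)$. Thus $\mu(p_j+x)/N_j\to(a+bx_2)v_0'(x_1)$, while $\partial_1u(p_j+x)\to-v_0'(x_1)$. Fix $x_2\geq1$ and use Lemma \ref{l:flux} with $y=y_j+x_2$. By \eqref{decay} and \eqref{transv}, on the segment of integration we have $|\mu\,\partial_1u|(p_j+x)\le CN_je^{(\sigma-c_0)|x_1|}$. Dominated convergence yields
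$$
-\frac{N_j}{\eps^2(1+y_j)}\,\big(a+bx_2+o(1)\big)=(1+o(1))\,\frac{y_j+x_2}{1+y_j}.
$$
Along a subsequence, the right-hand side tends to an affine function of $x_2$ that is positive for $x_2\geq1$. Choosing $x_2$ with $a+bx_2\neq0$, we see that $N_j/(\eps^2(1+y_j))$ has a limit $N\in(0,\infty)$. The affine function is then $-N(a+bx_2)$, which proves \eqref{first}. For $p_j=0$ we have also obtained $N_j=O(\eps^2)$, which is the last claim.
\end{proof}

In particular, for each $R>0$ there is $c_R>0$ such that, for $T$ large,
\begin{equation}\label{sign}
x_2\,\mu\le-c_R\,\eps^2x_2^2\qquad\text{in }\{|d|\le R,\ |x_2|\geq1\}.
\end{equation}

\subsection{Expansion of $\mu$ near the vertical points}

The leading term in \eqref{first} vanishes on the $x_1$-axis, so there we need the next one. Put $\ell=\eps^{-1/2}$.

\begin{proposition}\label{p:axis}
One has $\eps^{-4}\mu(\cdot,0)\to-4\eta$ in $C^1_{loc}(\R)$, and
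\begin{equation}\label{axis}
|\mu(x_1,0)|\le C\eps^4e^{-\frac45|x_1|}\qquad\text{for }|x_1|\le\ell.
\end{equation}
\end{proposition}

\begin{proof}
We work in the square $[-4\ell,4\ell]^2$. Since $\gamma_1(s)=O(s^3)$, here $d=-x_1+O(\eps^2\ell^3)=-x_1+o(1)$. We combine the last bound of Proposition \ref{p:first} with Lemma \ref{l:bounds} (i), for $r=|d|-K$, and with interior estimates. This gives, in the square,
\begin{equation}\label{box}
|\mu|+|\nabla\mu|\le C\eps^2e^{\frac1{20}|x_2|-\frac9{10}|x_1|}.
\end{equation}

\textit{Step (i): an equation with coefficients independent of $x_2$.} Let $g(x_1)=u(x_1,0)$ and $\cL_g=-\Delta+W''(g)$. By Proposition \ref{p:second},
$$
u(x)-g(x_1)=-\frac12\int_0^{x_2}r\,\mu(x_1,r)\,dr.
$$
By \eqref{first} we have $\eps^{-2}\mu\to-x_2v_0'(x_1)$, and so $\eps^{-2}(u-g)\to\frac16x_2^3v_0'(x_1)$. Also $u+g\to-2v_0(x_1)$. Therefore
$$
\cL_g\mu=-3(u+g)(u-g)\mu=:\eps^4F_T,
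$$
where $F_T\to-x_2^4\,v_0(x_1)v_0'(x_1)^2$ locally uniformly. By \eqref{box}, $|F_T|\le Cx_2^2e^{\frac1{10}|x_2|-\frac9{10}|x_1|}$.

\medskip

\textit{Step (ii): a weighted estimate of Agmon type.} Let $\omega=\frac45|x_1|-\frac12|x_2|$, so that $|\nabla\omega|^2=0.89$. Let $f$ be smooth, odd in $x_1$ and supported in the square. We have $L_\star\geq\frac32$ on odd functions, and $W''(g)-W''(v_0)\to0$ uniformly in the square. Hence
$$
\int e^{2\omega}f\,\cL_gf=\int|\nabla(e^\omega f)|^2+\big(W''(g)-|\nabla\omega|^2\big)e^{2\omega}f^2\geq\frac12\int e^{2\omega}f^2,
$$
and consequently
\begin{equation}\label{agmon}
\|e^\omega f\|_{L^2}\le2\,\|e^\omega\cL_gf\|_{L^2}.
\end{equation}
Let $\chi$ be a cut-off function with bounded derivatives, even in each variable, equal to $1$ on $[-2\ell,2\ell]^2$ and supported in $[-3\ell,3\ell]^2$. Set
$$
\Psi_T(x)=\frac{\chi(x)}{2\eps^4}\big(\mu(x_1,x_2)+\mu(x_1,-x_2)\big).
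$$
This function is odd in $x_1$, because $\mu(-x)=-\mu(x)$. The functions $e^\omega F_T$ are bounded in $L^2$. By \eqref{box}, the terms of $e^\omega\cL_g\Psi_T$ containing derivatives of $\chi$ have $L^2$ norm $O(\eps^{-2}e^{-\ell/10})$. So \eqref{agmon} gives $\|e^\omega\Psi_T\|_{L^2}\le C$. Elliptic estimates on unit balls now give \eqref{axis}, and compactness of $\Psi_T$ in $C^1_{loc}$.

\medskip

\textit{Step (iii): the limit.} Any limit $\Psi$ is odd in $x_1$, satisfies $e^\omega\Psi\in L^2(\R^2)$, and solves
$$
\big(-\Delta+W''(v_0(x_1))\big)\Psi=-x_2^4\,v_0(x_1)v_0'(x_1)^2.
$$
There is at most one such function. Indeed, the difference $f$ of two of them has $e^\omega\nabla f\in L^2$ by interior estimates, and one can apply \eqref{agmon}, for the limit operator, to cut-offs of $f$. By \eqref{Lstar}, the solution is
$$
\Psi=\tfrac16x_2^4\,v_0''(x_1)-x_2^2\,x_1v_0'(x_1)-4\eta(x_1).
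$$
Setting $x_2=0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

Part (i) is Proposition \ref{p:second}. We prove (ii) in the first two steps and (iii) in the third.

\medskip

\textit{Step (i): bounded distance from the curve.} Fix $R\geq K$, so large that $\eta^2/v_0'$ attains its maximum in $(-R,R)$. By \eqref{sign}, $\partial_2u>0$ in $\{|d|\le R,\ |x_2|\geq1\}$. Up to periodicity and reflection about $x_1=L/4$, the rest of $\{|d|\le R\}$ lies in the rectangle $|x_1|\le R+1$, $|x_2|\le1$. There Propositions \ref{p:first} and \ref{p:axis} give, uniformly,
\begin{equation}\label{local}
\mu(x)=\mu(x_1,0)-\eps^2x_2\big(v_0'(x_1)+o(1)\big),\qquad\mu(x_1,0)=-4\eps^4\big(\eta(x_1)+o(1)\big).
\end{equation}
Writing $x_2=\eps^2r$, we obtain
$$
\eps^{-6}\partial_2u=\tfrac12\big(v_0'(x_1)+o(1)\big)r^2+2\big(\eta(x_1)+o(1)\big)r.
$$
The polynomial $\frac12v_0'r^2+2\eta r$ has minimum $-2\eta^2/v_0'$, attained at $r=-2\eta/v_0'$. Thus
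\begin{equation}\label{inner}
\min_{\{|d|\le R\}}\partial_2u=-(\Lambda+o(1))\,\eps^6.
\end{equation}

\textit{Step (ii): a barrier.} In $\Omega=\{x_2>0,\ K<|d|<\ell\}$ we compare $\mu$ with
$$
B=C_1\eps^4e^{-\frac45|d|}-c_1\eps^2x_2\,e^{-\frac32|d|}+\eps^8 .
$$
For $C_1$ large and $c_1>0$ small, both independent of $T$, we have $\mu\le B$ on $\partial\Omega$. On $\{|d|=K\}$ this follows from \eqref{sign} and \eqref{local}. On $\{x_2=0\}$ it follows from \eqref{axis} and the symmetries. On $\{|d|=\ell\}$ it follows from \eqref{decay}, thanks to the term $\eps^8$.

In $\Omega$ the function $d$ is smooth and $|\Delta d|\le C\eps$. If $p$ is the projection of $x\in\Omega$ on $\gamma_T$, then \eqref{nu} gives $x_2=p_2(1+\frac12\eps^2p_2d)=p_2(1+o(1))$. Hence $|\partial_2d|=\frac12\eps^2p_2^2\le C\eps x_2$. Since $1.85\le W''(u)\le2.15$ in $\Omega$, we find
\begin{align*}
\cL_u\big(e^{-\frac45|d|}\big)&=\big(W''(u)-\tfrac{16}{25}+O(\eps)\big)\,e^{-\frac45|d|}>0,\\
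\cL_u\big(x_2e^{-\frac32|d|}\big)&=\big(W''(u)-\tfrac94+O(\eps)\big)\,x_2e^{-\frac32|d|}<0.
\end{align*}
So $\cL_uB>0$. The set $\Omega$ is bounded modulo the period, and the maximum principle gives $\mu\le B$ in $\Omega$. We multiply by $x_2$, which is $O(1/\eps)$, and maximize the quadratic polynomial in $x_2$ formed by the first two terms. This gives
$$
-2\partial_2u=x_2\mu\le\frac{C_1^2}{4c_1}\,\eps^6e^{-|d|/10}+C\eps^7\qquad\text{in }\Omega.
$$
By symmetry the same bound holds for $x_2\le0$, $K<|d|<\ell$. Where $|d|\geq\ell$ we have $|\partial_2u|\le Ce^{-\ell}$. So, if $R$ is fixed large enough, then $\partial_2u\geq-\frac12\Lambda\eps^6$ in $\{|d|>R\}$ for $T$ large. Together with \eqref{inner}, this proves (ii).

\medskip

\textit{Step (iii): level sets.} The zero set of $u$ lies in $\{|d|\le1\}$. At zeros with $|x_2|\geq1$ we have $\partial_2u>0$ by \eqref{sign}. By symmetry, it remains to consider a zero with $|x_1|\le2$, $|x_2|\le1$. In this rectangle $\partial_1u$ is negative and bounded away from zero, and $u(0)=0$. So the zero satisfies $|x_1|\le C|x_2|$. As $\mu(0)=0$, Proposition \ref{p:axis} gives $|\mu(x_1,0)|\le C\eps^4|x_2|$. Then \eqref{local} shows that $\partial_2u>0$ at this zero, unless it is the origin. On the line $x_1=0$, \eqref{local} gives $\partial_2u>0$ for $0<|x_2|\le1$.

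Thus on each vertical line $u$ passes from negative to positive values at every zero. In view of the limits $\pm1$, it vanishes exactly once on the line. The resulting function of $x_1$ is bounded and has closed graph, so it is continuous.

Finally let $0<|\lambda|<1$. By \eqref{close} there are $t_T\to-v_0^{-1}(\lambda)\neq0$ with $u(t_T,0)=\lambda$. At this point $\partial_2u=0$, and $\partial_2^2u=-\mu/2\neq0$ by \eqref{local}. So $u(t_T,\cdot)$ has a strict local extremum with value $\lambda$. Since it tends to $\pm1$ at $\pm\infty$, it takes the value $\lambda$ at least twice. \qed

\section{Monotone solutions}\label{s:mon}

In Subsections \ref{ss:slide} and \ref{ss:rigid}, $u$ is as in Theorem \ref{t:rigid}. Fix $M>0$ such that $|u^2-1|\le\frac1{20}$, and hence $W''(u)\geq1$, for $|x_n|\geq M$. By Lemma \ref{l:bounds}, the functions $\mu$, $w_c$ and their derivatives are $O(e^{-|x_n|/2})$.

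Let $Q(f)=\int|\nabla f|^2+W''(u)f^2$. Since $\cL_u\mu=0$, we have
\begin{equation}\label{GS}
Q(f)\geq\int_{\{\mu\neq0\}}\mu^2\,|\nabla(f/\mu)|^2\qquad\text{for }f\in H^1_0(\{\mu\neq0\}).
\end{equation}
Indeed, equality holds for test functions, and the general case follows from Fatou's lemma. We denote by $\chi_R=\chi_R(x')\in[0,1]$ a cut-off function equal to $1$ for $|x'|\le R$, supported in $\{|x'|<2R\}$, with $|\nabla\chi_R|\le C/R$.

\subsection{A sliding procedure}\label{ss:slide}

Let $\cH$ be the closure in $C^\infty_{loc}$ of the set of translates of $u$ in $x'$. It is compact, and its elements $\tilde u$ satisfy the assumptions of Theorem \ref{t:rigid}, with the same $M$. Objects associated with $\tilde u$ carry a tilde. The sets
$$
\cH_c=\{\tilde u\in\cH:\ \tilde w_c\equiv0\}
$$
are compact and invariant under translations in $x'$. They may be empty.

\begin{lemma}\label{l:deg}
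Let $\tilde u\in\cH_c$.
\begin{itemize}
\item[(i)] The smooth function $\tilde\mu/(c-x_n)$ is bounded below by a positive constant on each slab $\{|x_n|\le b\}$, uniformly in $\tilde u$. In particular, $\cH_c\cap\cH_{c'}=\emptyset$ for $c\neq c'$.
\item[(ii)] There is $\kappa_0\in(0,1]$, independent of $\tilde u$, such that every $f\in H^1(\R^n)$ vanishing for $x_n>c$ satisfies
$$
\tilde Q(f)+\int_{\{c-2<x_n<c-1\}}f^2\geq\kappa_0\int f^2 .
$$
\item[(iii)] $\tilde Q$ takes negative values on $C_c^\infty(\R^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $(c-x_n)\tilde\mu=2\partial_n\tilde u\geq0$. The analytic function $\tilde\mu$ is not identically zero, by \eqref{limits}. The strong maximum principle and Hopf's lemma give $(c-x_n)\tilde\mu>0$ for $x_n\neq c$, and $\tilde\mu=0>\partial_n\tilde\mu$ for $x_n=c$. Uniformity follows from the compactness and the invariance of $\cH_c$. Finally, $\tilde w_{c'}=(c-c')\tilde\mu\not\equiv0$.

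(ii) Choose $0<\rho<\frac12$ with $c-1/\rho\le-M$, and let $\Sigma=\{c-1/\rho<x_n<c-\rho\}$. On $\Sigma$ the function $\tilde\mu$ lies between two positive constants. By \eqref{GS} and Poincar\'e's inequality for $f/\tilde\mu$ on vertical segments,
$$
\int_\Sigma f^2\le C\Big(\tilde Q(f)+\int_{\{c-2<x_n<c-1\}}f^2\Big).
$$
Since $W''\geq-1$ everywhere and $W''(\tilde u)\geq1$ below $\Sigma$, we also have
$$
\int|\nabla f|^2+f^2\le\tilde Q(f)+2\int_\Sigma f^2+2\int_{\{c-\rho<x_n<c\}}f^2.
$$
The last term is at most $2\rho^2\int|\nabla f|^2$, and (ii) follows.

(iii) Otherwise $\tilde Q\geq0$ on $H^1(\R^n)$, and its bilinear form satisfies the Cauchy-Schwarz inequality. Take $f_1=\chi_{2R}|\tilde\mu|$ and $f_2=\chi_R\,\zeta(x_n)$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(c)=1$. For $R\ge1$,
$$
\tilde Q(f_1)=\int\tilde\mu^2|\nabla\chi_{2R}|^2\le CR^{n-3},\qquad\tilde Q(f_2)\le CR^{n-1},
$$
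while by (i)
$$
-\tilde Q(f_1,f_2)=2\int_{\{x_n=c\}}|\partial_n\tilde\mu|\,\chi_R\geq C^{-1}R^{n-1}.
$$
This is impossible for large $R$.
\end{proof}

Assume now that $\mu>0$ somewhere. We compare $w_0$ with multiples of $\mu$, in the spirit of the sliding method and of the maximum principle in narrow domains of \cite{BN}. Define
$$
D_c=\{\mu>0,\ w_c<0\},\qquad f_c=-w_c\,\mathbf 1_{D_c},\qquad I_c(R)=\int_{\{|x'|<R\}}f_c^2=O(R^{n-1}).
$$
The sets $D_c$ increase with $c$, because $w_{c+\delta}=w_c-\delta\mu$. The assumption $\partial_nu\geq0$ has two consequences. First, $D_c\subset\{x_n<c\}$. Second, $w_c\geq0$ where $\mu=0$, so $w_c=0$ on $\partial D_c$ and $f_c$ is Lipschitz. Testing $\cL_uw_c=0$ with $\chi_R^2f_c$, we get
\begin{equation}\label{cacc}
Q(\chi_Rf_c)=\int f_c^2\,|\nabla\chi_R|^2\le CR^{-2}I_c(2R).
\end{equation}
If $c\le-M$, then $W''(u)\geq1$ in $D_c$, so \eqref{cacc} gives $I_c(R)\le CR^{-2}I_c(2R)$. As $I_c$ grows at most polynomially, iteration shows that $I_c\equiv0$, that is $D_c=\emptyset$. On the other hand $D_c\neq\emptyset$ for large $c$. Therefore
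$$
c_+:=\sup\{c:\ D_c=\emptyset\}
$$
is finite. Moreover
\begin{equation}\label{cplus}
w_{c_+}\geq0\ \text{ in }\{\mu\geq0\},\qquad 0\le w_{c_+}<\delta\mu\ \text{ in }D_{c_++\delta}\neq\emptyset\quad\text{for all }\delta>0.
\end{equation}

Let $S=\{c_+-2<x_n<c_+-1\}$. If $\cH_{c_+}\neq\emptyset$, use Lemma \ref{l:deg} (i) to choose $m>0$ with $\tilde\mu\geq2m$ in $\overline S$ for all $\tilde u\in\cH_{c_+}$. If $\cH_{c_+}=\emptyset$, choose $m>\sup\mu$ and put $\kappa_0=1$. In both cases let
$$
G=S\cap\{\mu>m\}.
$$

\begin{lemma}\label{l:coerc}
There is $\delta_0>0$ such that every $f\in H^1(\R^n)$ vanishing a.e. outside $D_{c_++\delta_0}$ satisfies
\begin{equation}\label{coerc}
Q(f)+\int_Gf^2\geq\frac{\kappa_0}4\int f^2.
\end{equation}
Moreover, $\cH_{c_+}\neq\emptyset$.
\end{lemma}

\begin{proof}
Take smooth functions $\zeta_i$, supported in balls of a fixed large radius, with $\sum\zeta_i^2=1$ and $\sum|\nabla\zeta_i|^2\le\kappa_0/4$. Then $Q(f)=\sum Q(\zeta_if)-\int f^2\sum|\nabla\zeta_i|^2$. So it suffices to prove \eqref{coerc}, with constant $\kappa_0/2$, for functions supported in a ball of that radius.

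If this fails for all $\delta_0$, there are $\delta_k\to0$ and such functions $\varphi_k$, vanishing outside $D_{c_++\delta_k}$, with
$$
\int\varphi_k^2=1,\qquad Q(\varphi_k)+\int_G\varphi_k^2<\kappa_0/2.
$$
Their supports must meet $\{|x_n|\le M\}$. After translations in $x'$, we may assume that the translates of $u$ converge to some $\tilde u\in\cH$. We may also assume that $\varphi_k\to\varphi$ weakly in $H^1$, strongly in $L^2$ and a.e.

By \eqref{cplus}, $\tilde w_{c_+}=0$ and $\tilde\mu\geq0$ a.e. in $\{\varphi\neq0\}$. This set has positive measure, so $\tilde u\in\cH_{c_+}$ by analyticity. Then $\varphi=0$ for $x_n>c_+$, by Lemma \ref{l:deg} (i). By the choice of $m$, the translates of $G$ eventually contain any bounded subset of $S$. Hence $\tilde Q(\varphi)+\int_S\varphi^2\le\kappa_0/2$, which contradicts Lemma \ref{l:deg} (ii). This proves \eqref{coerc}.

If $\cH_{c_+}$ were empty, $G$ would be empty too. For $c=c_++\delta_0$, \eqref{coerc} and \eqref{cacc} would give $I_c(R)\le CR^{-2}I_c(2R)$. As before this implies $D_c=\emptyset$, against \eqref{cplus}.
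\end{proof}

Since $\cH_{c_+}\neq\emptyset$, Lemma \ref{l:deg} (i) shows that $\mu$ also takes negative values. The reflected function
\begin{equation}\label{hat}
\hat u(x)=-u(x',-x_n)
\end{equation}
satisfies the assumptions of Theorem \ref{t:rigid}, with $\hat\mu(x)=-\mu(x',-x_n)$ and $\hat w_{-c}(x)=w_c(x',-x_n)$. So the above applies to $\hat u$ as well. Calling $-c_-$ the corresponding critical value, we have
\begin{equation}\label{cminus}
w_{c_-}\geq0\qquad\text{in }\{\mu\le0\}.
\end{equation}
The following result of Liouville type is proved in Section \ref{s:tech}.

\begin{proposition}\label{p:equal}
One has $c_+=c_-$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:rigid}}\label{ss:rigid}

If $\mu\equiv0$, then (a) holds by the theorem of \cite{BBG}, \cite{BHM}, \cite{Fa}. Otherwise, replacing $u$ by $\hat u$ if necessary, we may assume that $\mu>0$ somewhere. Let $c=c_+=c_-$. By \eqref{cplus} and \eqref{cminus}, $w_c\geq0$ in $\R^n$.

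Suppose that $w_c\not\equiv0$. Then $w_c$ is a positive solution of $\cL_uw_c=0$, so $Q\geq0$ on $C_c^\infty(\R^n)$. This property passes to every element of $\cH$. Since $\cH_c\neq\emptyset$, it contradicts Lemma \ref{l:deg} (iii). Hence $w_c\equiv0$, which is (b). In this case $\partial_nu=0$ on $\{x_n=c\}$, so (b) cannot occur if $\partial_nu>0$.

\medskip

It remains to study case (b) for $n=2$. We may take $c=0$. Let $\mathcal M$ be the class of all planar solutions that satisfy the assumptions of the theorem and have $w_0\equiv0$. It contains $U(x_2)$, and it is invariant under \eqref{hat} and under translations and reflections in $x_1$. By Lemma \ref{l:deg} (i), each $u\in\mathcal M$ satisfies
\begin{equation}\label{unif}
\inf_{\{a\le|x_2|\le b\}}\partial_2u>0\qquad\text{for all }0<a<b.
\end{equation}

\begin{lemma}\label{l:comp}
Let $\Omega=J\times(0,\infty)$, where $J$ is $\R$ or a bounded open interval. If $u,v\in\mathcal M$ and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
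\end{lemma}

\begin{proof}
Let $\mathcal A(f)=-\Delta f+\frac2{x_2}\partial_2f+W'(f)$, and $v^h(x)=v(x_1,x_2+h)$ for $h>0$. In $\Omega$,
$$
\mathcal A(u)=0,\qquad\mathcal A(v^h)=\Big(\frac2{x_2}-\frac2{x_2+h}\Big)\partial_2v^h>0.
$$
Take $M$ valid for both $u$ and $v$. For $x_2>M$, the bounded function $v^h-u$ is a supersolution of a linear equation with bounded coefficients, whose zero-order coefficient is at least $1$. So, if $u\le v^h$ in $\Omega_M=\Omega\cap\{x_2\le M\}$, then $u\le v^h$ in $\Omega$. This happens for large $h$, since $\sup_{\Omega_M}u<1$ by \eqref{unif}.

Let $h_0$ be the infimum of such $h$, and suppose that $h_0>0$. Then $u\le v^{h_0}$ in $\Omega$ and $\inf_{\Omega_M}(v^{h_0}-u)=0$. By \eqref{unif}, $v^{h_0}-u$ is bounded away from zero on $\partial\Omega\cap\{x_2\le M\}$. Hence $v^{h_0}$ touches $u$ from above at an interior point of $\Omega$, after passing to a limit of translates if $J=\R$. At that point $\mathcal A(v^{h_0})\le\mathcal A(u)=0$. But the inequality $\mathcal A(v^{h_0})>0$ persists in the limit, by \eqref{unif}. Thus $h_0=0$.
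\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid} completed]
Let $u\in\mathcal M$ and $g=u(\cdot,0)$. On the $x_1$-axis we have $\mu=0$ and $\partial_2^2u=-\mu/2=0$. Therefore $g''=W'(g)$. Also $\sup|g|<1$ by \eqref{unif}. If $g\equiv0$, Lemma \ref{l:comp} shows that $u$ and $\hat u$ both equal $U(x_2)$ for $x_2>0$, and we are done.

Otherwise $g$ is periodic, changes sign, and is odd about each of its zeros. We may assume that $g>0$ in $(0,l)$ and $g(0)=g(l)=0$. The functions $\hat u$, $u(-x_1,x_2)$ and $u(2l-x_1,x_2)$ belong to $\mathcal M$ and have the same trace $-g$. By Lemma \ref{l:comp} they coincide for $x_2\geq0$. So $\hat u=u$ and $\hat\mu=\mu$ on the vertical sides of $\Omega=(0,l)\times(0,\infty)$. Applying Lemma \ref{l:comp} in this half-strip, we get $\hat u\le u$ in $\Omega$, and $\hat u\not\equiv u$ there.

In $\Omega$ we also have $u+\hat u=u(x_1,x_2)-u(x_1,-x_2)>0$ and $\hat\mu<0$. Hence $f=\mu-\hat\mu$ satisfies
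$$
\cL_uf=-3(u^2-\hat u^2)\,\hat\mu\geq0,\quad\cL_uf\not\equiv0\quad\text{in }\Omega,\qquad f=0\quad\text{on }\partial\Omega.
$$
Testing with $f^-\mathbf 1_\Omega$ gives $Q(f^-\mathbf 1_\Omega)\le0$. By \eqref{GS}, $f^-\mathbf 1_\Omega/\mu$ is constant in the upper half-plane, so it is zero. The strong maximum principle and Hopf's lemma now give $\partial_2f(x_1,0)>0$ for $0<x_1<l$. This is impossible, because $f=\mu(x_1,x_2)+\mu(x_1,-x_2)$ is even in $x_2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:energy}}

We use the argument of a complex solution of the linearized equation, as was done in \cite{Fa2} for the gradient of planar solutions of second-order equations. Let $Z=w_0+i\mu$, so that $\cL_uZ=0$. Where $\mu=0$ we have $Z=2\partial_nu>0$. Hence $Z$ omits $(-\infty,0]$, the function $\Theta=\arg Z\in(-\pi,\pi)$ is smooth, and
$$
\dv(|Z|^2\nabla\Theta)=\operatorname{Im}(\overline Z\Delta Z)=0.
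$$
If $w_0\geq0$, then $|Z||\Theta|\le\frac\pi2|Z||\sin\Theta|=\frac\pi2|\mu|$. If $w_0<0$, then $|w_0|\le|x_n\mu|$. In both cases $|Z||\Theta|\le\pi(1+|x_n|)|\mu|$, so
$$
\int_{B_R}|Z|^2\Theta^2\le CR^2\qquad\text{for }R\geq1.
$$
By the Liouville theorem of Berestycki, Caffarelli and Nirenberg, in the form of \cite[Proposition 2.1]{AmC}, the last two formulas imply that $\Theta$ is constant. If the constant were not zero, then $w_0=c\mu$ for some $c\in\R$, and $\partial_nu$ would vanish on $\{x_n=c\}$. So $\Theta\equiv0$, that is $\mu\equiv0$. \qed

\section{Proof of some technical results}\label{s:tech}

\subsection{Proof of Lemma \ref{l:bounds}}

Let $\zeta\in[0,1]$ be a standard cut-off function on a ball of radius $2$. Caccioppoli's inequality for $\cL_u\mu=0$ gives $\|\zeta^3\nabla\mu\|_{L^2}\le C\|\zeta^2\mu\|_{L^2}$. Using $\Delta\mu=W''(u)\mu$ again, we get
$$
\int\zeta^4\mu^2=\int\zeta^4\mu\,W'(u)-u\,\Delta(\zeta^4\mu)\le C\int\zeta^2|\mu|+\zeta^3|\nabla\mu|\le C\|\zeta^2\mu\|_{L^2}.
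$$
So $\mu$ is uniformly bounded in $L^2$ on unit balls. Interior estimates for the two equations in \eqref{CH} then bound all derivatives.

Let $\Phi(|z|)$ be the average of $e^{\frac54z\cdot e}$ over $e\in S^{n-1}$. Then $\Delta\Phi=\frac{25}{16}\Phi$ and $\Phi(r)\geq C^{-1}e^r$. In $B_r(x)$ we have $W''(u)\geq1.85>\frac{25}{16}$. By comparison, $|f|\le\Phi(|\cdot-x|)\,\Phi(r)^{-1}\sup_{B_r(x)}|f|$ in this ball, which gives (i).

For (ii), we may assume that $r\geq1$ and $u>0$ in $B_r(x)$. Then
$$
-\Delta(u-1)+u(u+1)(u-1)=\mu,\qquad u(u+1)\geq1.9.
$$
The previous bound applies to $\mu$, and a second comparison gives $|u-1|\le C\Phi(|\cdot-x|)/\Phi(r)$. Interior estimates in $B_1(x)$ complete the proof. \qed

\subsection{Proof of Proposition \ref{p:blowup}}

\textit{Step (i): the limit equation.} We need a variant of \cite[Lemma 6.1]{dPKW}: if $f(s,t)$ solves $(-\partial_s^2+L_\star)f=0$ in $\R^2$ and $|f|\le Ce^{\sigma(|s|+|t|)}$, then $f=(a+bs)v_0'(t)$.

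By Lemma \ref{l:bounds} (i) for $u=v_0(t)$, the function $f$ and its derivatives are $O(e^{\sigma|s|-|t|/2})$. Thus $\int fv_0'\,dt$ is affine in $s$. Subtracting $(a+bs)v_0'$, we may assume that it vanishes. Then $N(s)=\int f^2dt$ satisfies
$$
N''\geq2\int fL_\star f\,dt\geq3N,\qquad N\le Ce^{|s|/2}.
$$
Comparison with small multiples of $\cosh(\sqrt3s)$ gives $N\equiv0$.

\medskip

\textit{Step (ii): a weight adapted to the curve.} Write $p_j=\gamma_{T_j}(s_j)$ and set
$$
\varrho_j(x)=\inf_{s\in\R}\big\{|s-s_j|/A+|x-\gamma_{T_j}(s)|\big\}.
$$
This function is $1$-Lipschitz, and $|x-p_j|/A\le\varrho_j(x)\le|x-p_j|$. By \eqref{chord}, it equals $|s-s_j|/A$ at $\gamma_{T_j}(s)$. Let $N_j$ be the maximum of $|f_j|e^{-\sigma\varrho_j}$, attained at some point $z_j$. The first claim of the proposition holds, and
\begin{equation}\label{weight}
|f_j(x)|\le|f_j(z_j)|\,e^{\sigma(\varrho_j(x)-\varrho_j(z_j))}\le|f_j(z_j)|\,e^{\sigma|x-z_j|}.
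\end{equation}
Since $\sigma<1$, Lemma \ref{l:bounds} (i), \eqref{close} and \eqref{weight} show that $z_j$ stays at bounded distance from a point $q_j=\gamma_{T_j}(s_j')$.

Along a subsequence, $f_j(q_j+\cdot)/|f_j(z_j)|$ converges in $C^\infty_{loc}$ to a nonzero limit. By Step (i) this limit is $(a'+b's)v_0'(t)$, where $s,t$ are the limiting tangential and normal coordinates at $q_j$. Suppose that $s_j'-s_j\to\pm\infty$. Evaluating the first inequality of \eqref{weight} at $\gamma_{T_j}(s_j'+s)$, we get in the limit
$$
|a'+b's|\le Ce^{\pm\sigma s/A}\qquad\text{for all }s\in\R.
$$
This forces $a'=b'=0$, a contradiction. So $s_j'-s_j$ is bounded. Hence $q_j-p_j$ and $\log(|f_j(z_j)|/N_j)$ are bounded, and the limiting frames at $p_j$ and $q_j$ agree. The second claim follows. \qed

\subsection{Proof of Proposition \ref{p:equal}}

Suppose that $c_+\neq c_-$. We will show that a product of two of the integrals $I_c$ grows too fast. In $\{\mu>0\}$ let $z=w_{c_+}/\mu$. There
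$$
z\geq0,\qquad\dv(\mu^2\nabla z)=0,\qquad D_{c_++\delta}=\{z<\delta\},\qquad f_{c_++\delta}=\mu\,(\delta-z)^+.
$$
Let $P_+\subset\R^{n-1}$ be the projection of $G\cap\{z<\delta_0\}$, and let $P_-$ be the corresponding set for $\hat u$.

\medskip

\textit{Step (i): separation.} We claim that, after decreasing $\delta_0$,
\begin{equation}\label{sep}
z>\delta_0\ \text{ on }\ \overline S\cap\{\mu=m\},\qquad P_+\cap P_-=\emptyset,
\end{equation}
and that the first property holds for $\hat u$ too.

Consider points $x^k\in\overline S$ with $\mu(x^k)\geq m$ and $z(x^k)\to0$. Translate $u$ in $x'$ so that they lie on the $x_n$-axis, and let $\tilde u$ be a limit of these translates. Then $\tilde w_{c_+}$ is nonnegative in the open set $\{\tilde\mu>0\}$ and vanishes at one of its points. By the strong maximum principle and analyticity, $\tilde u\in\cH_{c_+}$.

If $\mu(x^k)=m$ for all $k$, this contradicts $\tilde\mu\geq2m$ in $\overline S$. So the first property holds for small $\delta_0$. If $P_+$ and $P_-$ met for arbitrarily small $\delta_0$, the same argument for $u$ and $\hat u$ would give an element of $\cH_{c_+}\cap\cH_{c_-}$. This set is empty by Lemma \ref{l:deg} (i), and the claim is proved.

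From now on $0<\delta<\delta_0/2$ and $R\geq1$, and constants depend on neither $\delta$ nor $R$. By \eqref{sep}, for each $R$ one of the sets $P_\pm$ fills at most half of the ball $\{|x'|<2R\}$. In the next two steps we assume that it is $P_+$. The other case is the same, with $\hat u$ in place of $u$.

\medskip

\textit{Step (ii): a density estimate.} We use Moser's logarithmic test function. Let $\varphi$ be Lipschitz with compact support in $\{\mu>0\}$. Testing the equation for $z$ with $\varphi^2/(z+\delta)$ gives
$$
\int\mu^2\varphi^2|\nabla\log(z+\delta)|^2\le4\int\mu^2|\nabla\varphi|^2.
$$
Take $\varphi=\chi_{2R}\min\{1,(k\mu-1)^+\}$ and let $k\to\infty$. The gradient of the second factor contributes at most $C\int_{\{1/k<\mu<2/k\}}\chi_{2R}^2|\nabla\mu|^2$, which tends to zero. So
\begin{equation}\label{log}
\int_{\{\mu>0,\ |x'|<2R\}}\mu^2|\nabla\log(z+\delta)|^2\le CR^{n-3}.
\end{equation}
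Define $h=\log^+\frac{\delta_0+\delta}{z+\delta}$ in $G$, and $h=0$ in $S\setminus G$. By \eqref{sep}, $h$ is locally Lipschitz in $S$. It vanishes on at least half of the convex set $S_R=S\cap\{|x'|<2R\}$. Since $\mu>m$ in $G$, Poincar\'e's inequality and \eqref{log} give
$$
\int_{S_R}h^2\le CR^2\int_{S_R}|\nabla h|^2\le CR^{n-1}.
$$
In $G\cap\{z<\delta\}$ we have $h\geq\log\frac{\delta_0}{2\delta}$. Therefore
\begin{equation}\label{dens}
|S_R\cap G\cap\{z<\delta\}|\le C\theta R^{n-1},\qquad\theta:=\Big(\log\frac{\delta_0}{2\delta}\Big)^{-2}.
\end{equation}

\textit{Step (iii): a growth estimate.} Write $f=f_{c_++\delta}$ and $I_+=I_{c_++\delta}$. The function $\phi=\chi_R(\delta-z)^+\mathbf 1_G$ is Lipschitz in $S$ by \eqref{sep}, and it vanishes on the lateral boundary of $S_R$. We rescale $x'$ by $R$, so that $S_R$ becomes a fixed cylinder. There we apply the Sobolev inequality with exponent $\frac{2n}{n-1}$, and then H\"older's inequality with \eqref{dens}. Scaling back and using $R\geq1$, we get
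$$
\int_S\phi^2\le C\theta^{1/n}R^2\int_S|\nabla\phi|^2.
$$
In $G$ we have $\phi=\chi_Rf/\mu$ and $m<\mu\le C$. So \eqref{GS} gives
$$
\int_G\chi_R^2f^2\le C\theta^{1/n}R^2\,Q(\chi_Rf).
$$
Inserting this in \eqref{coerc} and using \eqref{cacc}, we obtain
\begin{equation}\label{growth}
I_+(R)\le C\big(R^{-2}+\theta^{1/n}\big)\,I_+(2R).
\end{equation}

\textit{Step (iv): conclusion.} Let $I_-$ be the analogue of $I_+$ for $\hat u$. Both functions are nondecreasing, and for each $R\geq1$ at least one of them satisfies \eqref{growth}. Fix $\delta$ so small that $C\theta^{1/n}<4^{-n}$. Then
$$
I_+(2R)\,I_-(2R)\geq4^n\,I_+(R)\,I_-(R)\qquad\text{for all large }R.
$$
By \eqref{cplus} and its analogue for $\hat u$, the product $I_+I_-$ is positive for large $R$. So it grows at least like $R^{2n}$ along a dyadic sequence. This contradicts $I_\pm(R)=O(R^{n-1})$. \qed

\section{Appendix}

We construct by shooting a smooth odd solution of \eqref{U}. By Lemma \ref{l:identity}, $U(x_n)$ then solves \eqref{CH}, and by Lemma \ref{l:comp} the profile is unique.

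With $U=y^3q$, the equation in \eqref{U} becomes
$$
q''+\frac4y\,q'+q-y^6q^3=0,
$$
a semilinear equation for radial functions in $\R^5$. For each $a>0$ it has a unique smooth even local solution with $q(0)=a$, which depends continuously on $a$. Let $U_a$ be the corresponding odd function. Let $(0,y_a)$ be the maximal interval on which $U_a'>0$ and $U_a<1$.

If $y_a<\infty$, uniqueness for the Cauchy problem excludes $(U_a,U_a')(y_a)=(1,0)$. So exactly one of the following holds at $y_a$:
\begin{itemize}
\item[(I)] $U_a=1$ and $U_a'>0$;
\item[(II)] $U_a<1$, $U_a'=0$ and $U_a''=W'(U_a)<0$.
\end{itemize}
Both conditions are open in $a$. As $a\to\infty$ we have $U_a(a^{-1/3}y)\to y^3$ in $C^\infty_{loc}$, so (I) holds for large $a$. As $a\to0$ we have $U_a/a\to3(\sin y-y\cos y)$, whose derivative changes sign at $\pi$, so (II) holds for small $a$. By connectedness, $y_a=\infty$ for some $a$.

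For this value, $U=U_a$ increases to a limit $l\in(0,1]$. Since $(U'/y^2)'=W'(U)/y^2<0$ and $U$ is bounded, $U'/y^2$ decreases to zero. Hence
$$
U'(y)=-y^2\int_y^\infty\frac{W'(U(r))}{r^2}\,dr=\big(-W'(l)+o(1)\big)\,y\qquad\text{as }y\to\infty.
$$
Boundedness of $U$ forces $W'(l)=0$, that is $l=1$.

\end{document}
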